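\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{nb}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\M}{\mathcal M}
\newcommand{\Q}{\mathcal Q}
\newcommand{\D}{\mathcal D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\hs}{\mathsf{hs}}
\newcommand{\mx}{\mathsf{max}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Relaxation rate for inelastic scattering models]{A short proof of the relaxation rate for inelastic scattering Boltzmann models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the explicit spectral gap theorem of Lods, Mouhot and Toscani for the dissipative linear Boltzmann equation, for all masses and restitution coefficients. For Maxwell molecules, the exact gap follows by evaluating the leading part of a polynomial eigenfunction at its maximum on the unit sphere. For hard spheres, one planar Gaussian integral reduces the problem to the Maxwell case and improves the original constant by a factor larger than $2.6$. The diffusion limit and Fick's law are then deduced without any compactness argument.
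\end{abstract}

\maketitle

\section{Introduction}

Test particles that collide inelastically with a host fluid at equilibrium, and not with each other, are described by the linear Boltzmann equation
\begin{equation}\label{evol}
\partial_t f+v\cdot\nabla_x f=\Q(f),\qquad (x,v)\in\R^3\times\R^3 .
\end{equation}
The scattering operator $\Q$, recalled in Section 2, depends on a number $\kappa\in(0,1)$ combining the mass ratio and the restitution coefficient, and on the bulk velocity $u_1$, temperature $\Theta_1$ and molecular mass $m_1$ of the fluid. It has a Maxwellian equilibrium $\M$ \cite{MaPi,SpTo,LoTo}. This paper gives simpler proofs of the following results of Lods, Mouhot and Toscani \cite{LMT}.

\begin{enumerate}[(1)]
\item The main one is the \textbf{\textit{explicit spectral gap estimate}} \cite[Theorem 3.8]{LMT}:
\[
-\int_{\R^3}\Q(f)\,f\,\M^{-1}\dd v\geq\mu\,\|f-\varrho_f\M\|^2_{L^2(\M^{-1})},\qquad \varrho_f=\int_{\R^3}f\dd v .
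\]
Here $\mu=\mu_\mx:=\min\{\kappa,2\kappa(1-\kappa)\}$ for Maxwell molecules, and $\mu=C^\star\mu_\mx$ for hard spheres. We obtain it in Theorem \ref{main} with $C^\star=\sqrt{2\Theta_1/(\pi m_1)}$, which is larger than the constant of \cite{LMT}.
\item Its application is the \textbf{\textit{diffusion approximation}} of \eqref{evol}, with Fick's law and explicit bounds on the diffusivity (Proposition \ref{diffusivity} and Theorem \ref{limit}).
\end{enumerate}

We begin with point (1). For Maxwell molecules, the proof in \cite{LMT} diagonalizes $\Q$ by Bobylev's Fourier method \cite{Bo}, expresses the eigenvalues as integrals of Legendre polynomials following \cite{BCG}, and orders them by a recurrence and an induction. For hard spheres, it compares the two entropy production functionals, in the spirit of \cite{BaMo}, through two successive splittings of the integrals and an appendix on the error function. In the elastic case with equal masses ($\kappa=1/2$), Bisi, Ca\~nizo and Lods \cite{BCL} later treated the logarithmic entropy. They start from a Fisher information inequality for the gain operator, and they improve and generalize the comparison.

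Our proof does not need the list of eigenvalues. A Maxwell collision is an average of affine maps with linear parts $(1-\kappa)I+\kappa R$, where $R$ is orthogonal. The eigenfunctions are therefore polynomials, and a one-line maximum principle bounds the eigenvalues of all degrees $k\geq2$ at once. The invariance of polynomials is classical for Maxwell molecules \cite{WCU} (see \cite{Ka} for a recent treatment) and for Kac's walk \cite{CCL}. The maximum principle is a finite-dimensional counterpart of the contraction of Fourier metrics \cite{GTW,SpTo}. For hard spheres, the reduction to an integral over the plane orthogonal to the impact direction is due to \cite{LMT}, and our comparison is a streamlined form of those in \cite{LMT,BCL}. What we add is that the supremum of this integral can be computed exactly, with no splitting.

As for point (2), the proof in \cite{LMT} follows \cite{DGP} and uses weak compactness and the div-curl lemma. We keep the usual corrector of \cite{DGP}, but work one spatial Fourier mode at a time, as is customary since \cite{ElPi}. The problem then reduces to a scalar differential equation.

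Section 2 presents the model and its symmetry. Section 3 proves Theorem \ref{main}; apart from Section 2, that proof uses only the density of polynomials in a Gaussian $L^2$ space. Section 4 treats the diffusion approximation.

\section{Preliminaries}

\subsection{The model}
After a translation of velocities we may assume $u_1=0$. The distribution of the fluid is then the centered Gaussian density $\M_1$ on $\R^3$ with covariance $\theta_1I$, where $\theta_1=\Theta_1/m_1$. Let $m$ be the mass of a test particle and $e\in(0,1]$ the restitution coefficient. A collision with a fluid particle of velocity $w$, in the direction $n\in\Sp$, changes the velocity $v$ into
\[
v^\star=v-2\kappa\,(q\cdot n)\,n,\qquad q=v-w,\qquad \kappa=\frac{m_1}{m+m_1}\,\frac{1+e}{2}\in(0,1).
\]
With unit mean free path, $\Q$ is given in weak form by
\begin{equation}\label{weak}
\int_{\R^3}\psi\,\Q(f)\dd v=\frac1{2\pi}\int_{\R^3\times\R^3\times\Sp}B(q,n)f(v)\M_1(w)\,[\psi(v^\star)-\psi(v)]\dd v\dd w\dd n .
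\end{equation}
The kernels for \textbf{\textit{hard spheres}} and \textbf{\textit{Maxwell molecules}} are
\[
B_\hs=|q\cdot n|,\qquad B_\mx=|\widetilde q\cdot n|,\qquad \widetilde q=q/|q| .
\]
The collision frequency $\sigma(v)=\frac1{2\pi}\int B\,\M_1(w)\dd w\dd n$ is respectively
\[
\sigma_\hs(v)=\int_{\R^3}|v-w|\,\M_1(w)\dd w\geq|v|,\qquad \sigma_\mx=1 .
\]
A symbol without subscript refers to either model.

\subsection{Equilibrium and entropy production}
Let $\M$ be the centered Gaussian density with covariance $\theta I$, where
\[
\theta=\frac{\kappa}{1-\kappa}\,\theta_1
\]
(this is $\Theta^\#/m$ in \cite{LMT}). We write $\av g=\int g\,\M\dd v$ and $\|g\|^2=\av{|g|^2}$, so that $g\mapsto f=g\M$ is an isometry from $L^2(\M)$ onto $L^2(\M^{-1})$. Set
\[
\mathrm d\nu=\frac1{2\pi}B(q,n)\,\M(v)\M_1(w)\dd v\dd w\dd n .
\]
The next lemma expresses the known fact that the test particle scatters as in an elastic collision with modified masses \cite{MaPi}.

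\begin{lemme}\label{sym}
For every measurable $F\geq0$, one has $\int F(v,v^\star)\dd\nu=\int F(v^\star,v)\dd\nu$.
\end{lemme}

\begin{proof}
Fix $n$. The linear map $(v,w)\mapsto(v^\star,\,w+2(1-\kappa)(q\cdot n)n)$ fixes $G=(1-\kappa)v+\kappa w$ and reflects $q$ into $q-2(q\cdot n)n$. It is thus an involution, and it preserves $\mathrm dv\dd w$ and $B$. It also preserves $\M(v)\M_1(w)$, which is a function of
\[
(1-\kappa)|v|^2+\kappa|w|^2=|G|^2+\kappa(1-\kappa)|q|^2 .\qedhere
\]
\end{proof}

Define
\[
Kg(v)=\frac1{2\pi}\int_{\R^3\times\Sp}B(q,n)\,g(v^\star)\M_1(w)\dd w\dd n,\qquad Lg=Kg-\sigma g .
\]
By the lemma and the Cauchy--Schwarz inequality, $\av{\psi Kg}=\int\psi(v)g(v^\star)\dd\nu$ is symmetric in $(\psi,g)$ and bounded by $\|\sqrt\sigma\psi\|\,\|\sqrt\sigma g\|$. In particular, $K_\mx$ is a bounded self-adjoint operator on $L^2(\M)$.

Formula \eqref{weak} now reads $\Q(g\M)=\M\,Lg$. As in \cite{LMT}, the domain $\mathscr D(\Q)$ consists of the $f=g\M$ with $g\in\mathscr D(L):=\{g\in L^2(\M):\sigma g\in L^2(\M)\}$. For such $f$, expanding the square below and using the lemma gives the entropy production functional
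\begin{equation}\label{dirichlet}
\D(g):=\frac12\int[g(v^\star)-g(v)]^2\dd\nu=-\av{g\,Lg}=-\int_{\R^3}\Q(f)\,f\,\M^{-1}\dd v .
\end{equation}

\section{Explicit estimates of the spectral gap}

\subsection{Maxwell molecules}
In this subsection $K=K_\mx$. Put $\omega=\widetilde q-2(\widetilde q\cdot n)n$, so that $v^\star=v-\kappa q+\kappa|q|\omega$. Under the probability measure $\frac1{2\pi}|\widetilde q\cdot n|\dd n$, the number $c=|\widetilde q\cdot n|$ has density $2c$ on $[0,1]$. Hence $\omega\cdot\widetilde q=1-2c^2$ is uniform on $[-1,1]$. Since the law of $\omega$ is invariant under rotations about $\widetilde q$, it is the uniform law on $\Sp$. Thus $|q|\omega$ has the same law as $Rq$, where $R$ is distributed according to the Haar probability measure $\mathrm dR$ of $O(3)$. We obtain
\begin{equation}\label{affine}
Kg(v)=\int_{O(3)}\int_{\R^3}g\big(A_Rv+(I-A_R)w\big)\M_1(w)\dd w\dd R,\qquad A_R=(1-\kappa)I+\kappa R .
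\end{equation}
Because $\int R\dd R=0$, every unit vector $u$ satisfies
\begin{equation}\label{moments}
\int A_Ru\dd R=(1-\kappa)u,\qquad |A_Ru|\leq1,\qquad \int|A_Ru|^2\dd R=1-2\kappa(1-\kappa).
\end{equation}

\begin{propo}\label{maxwell}
For every $g\in L^2(\M)$,
\[
\D_\mx(g)\geq\mu_\mx\|g-\av g\|^2,\qquad \mu_\mx=\min\{\kappa,\,2\kappa(1-\kappa)\},
\]
and this constant is optimal.
\end{propo}

\begin{proof}
By \eqref{affine}, the self-adjoint operator $K$ preserves the finite-dimensional space of polynomials of degree at most $k$, for each $k$. Polynomials are dense, so $L^2(\M)$ has an orthonormal basis of polynomial eigenfunctions of $K$, the first of which is the constant $1$.

Let $Kp=\tau p$, where $p$ has degree $k\geq1$, and let $P\neq0$ be the homogeneous part of degree $k$ of $p$. The terms of degree $k$ in \eqref{affine} give
\begin{equation}\label{top}
\tau P(v)=\int P(A_Rv)\dd R .
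\end{equation}
If $k=1$, then $\tau=1-\kappa$ by \eqref{moments}. If $k\geq2$, choose $u\in\Sp$ at which $|P|$ attains its maximum on $\Sp$. Then $|P(z)|\leq|P(u)|\,|z|^k$ for all $z$. Taking $v=u$ in \eqref{top} and dividing by $|P(u)|$, we find
\begin{equation}\label{key}
|\tau|\leq\int|A_Ru|^k\dd R\leq\int|A_Ru|^2\dd R=1-2\kappa(1-\kappa).
\end{equation}
In both cases $1-\tau\geq\mu_\mx$. The inequality follows by expanding $\D_\mx(g)=\av{g\,(g-Kg)}$ in the basis.

For optimality, \eqref{affine} and \eqref{moments} give $Kv_1=(1-\kappa)v_1$ and $K|v|^2=(1-2\kappa(1-\kappa))|v|^2+\mathrm{const}$. Since $K$ preserves the mean, $v_1$ and $|v|^2-3\theta$ are eigenfunctions of $I-K$, with eigenvalues $\kappa$ and $2\kappa(1-\kappa)$.
\end{proof}

\begin{nb}
The full spectrum \cite[Theorem 3.2]{LMT} is not needed here, but it can also be read from \eqref{top}. The right-hand side of \eqref{top} commutes with rotations. By Schur's lemma, it multiplies each $|v|^{2j}Y(v)$, with $Y$ a harmonic homogeneous polynomial of degree $\ell$, by a number $\tau_{j,\ell}$. These numbers are the eigenvalues of $K$. Take $Y(v)=|v|^\ell\,\mathbf P_\ell(u\cdot v/|v|)$, with $\mathbf P_\ell$ the Legendre polynomial, evaluate at $v=u$, and use $s=|A_Ru|$ as variable:
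\[
\tau_{j,\ell}=\frac1{2\kappa(1-\kappa)}\int_{|1-2\kappa|}^1s^{2j+\ell+1}\,\mathbf P_\ell\Big(\frac{1-2\kappa+s^2}{2(1-\kappa)s}\Big)\dd s .
\]
The integrand is odd, so the lower limit may be written $1-2\kappa$, as in \cite{LMT}. By the first inequality in \eqref{key}, $\tau_{j,\ell}\to0$ as $2j+\ell\to\infty$, so $K$ is compact. Finally $\tau_{j,\ell}>0$. Indeed, it is the mean of $P=|v|^{2j}Y$ over the sphere of center $(1-\kappa)u$ and radius $\kappa$. By Pizzetti's formula this mean is $\sum_{i\geq0}\frac{\kappa^{2i}}{(2i+1)!}(\Delta^iP)((1-\kappa)u)$, and $\Delta P=2j(2j+2\ell+1)|v|^{2j-2}Y$.
\end{nb}

\subsection{Hard spheres}

\begin{propo}\label{compare}
Let $C^\star=\sqrt{2\theta_1/\pi}$. For every measurable $F\geq0$,
\[
\int F(v,v^\star)\dd\nu_\hs\geq C^\star\int F(v,v^\star)\dd\nu_\mx .
\]
In particular, $\D_\hs\geq C^\star\D_\mx$.
\end{propo}

\begin{proof}
Fix $v$, $n$ and $w\cdot n$. This fixes $q\cdot n$ and $v^\star$, hence $B_\hs$ and $F(v,v^\star)$. It remains to integrate over the projection $\bar w$ of $w$ on the plane $n^\perp$, against the Gaussian probability density $\gamma(\bar w)=(2\pi\theta_1)^{-1}e^{-|\bar w|^2/(2\theta_1)}$. Since $B_\mx=B_\hs/|q|$, it suffices to show that $\int\gamma(\bar w)\,|q|^{-1}\dd\bar w\leq1/C^\star$.

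Let $\bar v$ be the projection of $v$ on $n^\perp$, so that $|q|\geq|\bar v-\bar w|$. The integral of $\gamma$ along any straight line is at most $(2\pi\theta_1)^{-1/2}$. In polar coordinates centered at $\bar v$, the Jacobian cancels the singularity:
\[
\int_{n^\perp}\frac{\gamma(\bar w)}{|\bar v-\bar w|}\dd\bar w
=\int_0^\pi\!\int_\R\gamma\big(\bar v+s(\cos\phi,\sin\phi)\big)\dd s\dd\phi
\leq\frac{\pi}{\sqrt{2\pi\theta_1}}=\frac1{C^\star}.\qedhere
\]
\end{proof}

We have reached the main result.

\begin{theo}\label{main}
Let $\mu=\mu_\mx=\min\{\kappa,2\kappa(1-\kappa)\}$ for Maxwell molecules, and let $\mu=C^\star\mu_\mx$, with $C^\star=\sqrt{2\Theta_1/(\pi m_1)}$, for hard spheres. Then, for every $f\in\mathscr D(\Q)$,
\[
-\int_{\R^3}\Q(f)\,f\,\M^{-1}\dd v\geq\mu\,\|f-\varrho_f\M\|^2_{L^2(\M^{-1})},\qquad\varrho_f=\int_{\R^3}f\dd v .
\]
For Maxwell molecules the constant is optimal.
\end{theo}

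\begin{proof}
Write $f=g\M$, so that $\varrho_f=\av g$, and combine \eqref{dirichlet} with Propositions \ref{maxwell} and \ref{compare}.
\end{proof}

\begin{nb}
Our constant is $C^\star\simeq0.798\sqrt{\theta_1}$. The one in \cite{LMT} is $\eta/\sqrt5\simeq0.302\sqrt{\theta_1}$, where $\eta=\sqrt{2\theta_1}\,\mathrm{erf}^{-1}(1/2)$. For $\kappa=1/2$, the rate obtained in \cite{BCL} corresponds to the comparison constant $\frac12\sqrt{\theta_1}$.

The test function $v_1$ shows how much can still be gained. Under $\M(v)\M_1(w)\dd v\dd w$, the variable $q\cdot n$ is a centered Gaussian of variance $\theta+\theta_1=\theta/\kappa$. Hence
\begin{equation}\label{chs}
c_\hs:=\frac{\D_\hs(v_1)}{\|v_1\|^2}=\frac{4\kappa^2}{3\theta}\cdot2\sqrt{\frac2\pi}\Big(\frac\theta\kappa\Big)^{3/2}=\frac{8\,\kappa\,C^\star}{3\sqrt{1-\kappa}} .
\end{equation}
The true gap is at most $c_\hs$, so for $\kappa\leq1/2$ the theorem is within a factor $4$ of it.
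\end{nb}

To pass to the evolution problem we need one standard fact, which played no role above: \emph{$K_\hs$ is a bounded operator on $L^2(\M)$} \cite{ArLo}. In both models, $L=K-\sigma$ is therefore self-adjoint and nonpositive on $\mathscr D(L)$.

\begin{cor}
The solution of $\partial_tf=\Q(f)$ with $f(0)=f_0\in L^2(\M^{-1})$ satisfies
\[
\|f(t)-\varrho_{f_0}\M\|_{L^2(\M^{-1})}\leq e^{-\mu t}\,\|f_0-\varrho_{f_0}\M\|_{L^2(\M^{-1})},\qquad t\geq0 .
\]
Moreover, $\D(g)\geq\frac{\mu}{\mu+\|K\|}\,\|\sqrt\sigma\,(g-\av g)\|^2$ for every $g\in\mathscr D(L)$.
\end{cor}

\begin{proof}
Since $L1=0$ and $L\leq-\mu$ on the orthogonal complement of the constants, the first claim follows from the spectral theorem. For the second, as in \cite{LMT}, we may assume $\av g=0$ and write $\|\sqrt\sigma g\|^2=\D(g)+\av{g\,Kg}\leq(1+\|K\|/\mu)\,\D(g)$.
\end{proof}

\section{The diffusion approximation}

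As in \cite{LMT}, we take $u_1=0$ and consider
\begin{equation}\label{scaled}
\eps\,\partial_tf_\eps+v\cdot\nabla_xf_\eps=\eps^{-1}\Q(f_\eps),\qquad f_\eps(0)=f_0\in\mathcal H:=L^2(\M^{-1}\dd x\dd v).
\end{equation}
The density and the current are $\varrho_\eps=\int f_\eps\dd v$ and $j_\eps=\eps^{-1}\int vf_\eps\dd v$.

\subsection{The diffusivity}
By Theorem \ref{main}, there is a unique $\chi=(\chi_1,\chi_2,\chi_3)$ with $\chi_i\in\mathscr D(L)$, $\av{\chi_i}=0$ and $-L\chi_i=v_i$. As $L$ commutes with $O(3)$,
\[
\av{v_i\chi_j}=\mathsf D\,\delta_{ij},\qquad \mathsf D=\D(\chi_1)>0 .
\]
In both models $|v|\chi_i\in L^2(\M)$. Indeed, $\chi=v/\kappa$ for Maxwell molecules, and $\sigma\geq|v|$ for hard spheres.

\begin{propo}\label{diffusivity}
One has $\mathsf D_\mx=\theta/\kappa$ and
\[
\frac{3\sqrt{1-\kappa}}8\,\frac{\theta}{\kappa C^\star}=\frac\theta{c_\hs}\leq\mathsf D_\hs\leq\frac\theta{\kappa C^\star}.
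\]
\end{propo}

\begin{proof}
The value of $\mathsf D_\mx$ follows from $\chi=v/\kappa$. Expanding $\D(g-\chi_1)\geq0$ gives
\[
\mathsf D=\max_{g\in\mathscr D(L)}\{2\av{v_1g}-\D(g)\}.
\]
The choice $g=v_1/c_\hs$ and \eqref{chs} yield the lower bound. The inequality $\D_\hs\geq C^\star\D_\mx$ yields $\mathsf D_\hs\leq\mathsf D_\mx/C^\star$.
\end{proof}

\subsection{Convergence and Fick's law}

\begin{theo}\label{limit}
Let $\varrho(t)=e^{t\mathsf D\Delta}\varrho_0$ be the solution of the heat equation with datum $\varrho_0=\int f_0\dd v$. In both models, for every $T>0$, as $\eps\to0$,
\[
f_\eps\to\varrho\M\ \text{ strongly in }L^2(0,T;\mathcal H),\qquad j_\eps\rightharpoonup-\mathsf D\nabla_x\varrho\ \text{ weakly in }L^2((0,T)\times\R^3).
\]
\end{theo}

\begin{proof}
Let $g(t,\xi,\cdot)$ be the Fourier transform in $x$ of $f_\eps/\M$, and let $g_0$ be its initial value. For fixed $\xi\neq0$,
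\begin{equation}\label{mode}
\eps^2\partial_tg+i\eps(\xi\cdot v)g=Lg .
\end{equation}
The generator of this equation is a bounded perturbation of the multiplication by $-\eps^{-2}(\sigma+i\eps\,\xi\cdot v)$, and its domain is contained in $\mathscr D(L)$. We compute with $g_0$ in this domain. The resulting estimates, and \eqref{fick} in the sense of distributions in $t$, extend to all $g_0\in L^2(\M)$ by density. Below, $C$ does not depend on $\eps$, $\xi$, $t$ or $g_0$.

Put $r=\av g$, $h=(g-r)/\eps$ and $J=\av{vh}$, so that $r=\widehat{\varrho_\eps}$ and $J=\widehat{j_\eps}$. Multiplying \eqref{mode} by $\bar g$ and applying Theorem \ref{main} to the real and imaginary parts of $g$, we get
\begin{equation}\label{energy}
\|g(t)\|^2+2\mu\int_0^t\|h(s)\|^2\dd s\leq\|g_0\|^2 .
\end{equation}
Hence $a=\av{\chi g}$ and $b=\av{(\xi\cdot v)\chi h}$ satisfy $|a|\leq C\|g_0\|$ and $\|b\|_{L^2(0,\infty)}\leq C|\xi|\,\|g_0\|$. Testing \eqref{mode} against $1$ and $\chi$ gives
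\begin{equation}\label{fick}
r'=-i\xi\cdot J,\qquad J=-i\,\mathsf D\,\xi\,r-\eps(a'+ib).
\end{equation}
Thus $y=r-i\eps\,\xi\cdot a$ solves
\[
y'+\mathsf D|\xi|^2y=-i\eps\,\mathsf D|\xi|^2\,\xi\cdot a-\eps\,\xi\cdot b .
\]
By Duhamel's formula and the Cauchy--Schwarz inequality,
\[
|y(t)-e^{-\mathsf D|\xi|^2t}y(0)|\leq\eps|\xi|\sup_t|a|+\frac{\eps}{\sqrt{2\mathsf D}}\,\|b\|_{L^2(0,\infty)}\leq C\eps|\xi|\,\|g_0\| .
\]
Since $|r-y|\leq C\eps|\xi|\,\|g_0\|$ and $|r|\leq\|g_0\|$, it follows that
\[
\sup_{t\geq0}|r(t)-e^{-\mathsf D|\xi|^2t}r(0)|\leq C\min\{1,\eps|\xi|\}\,\|g_0\| .
\]
Plancherel's theorem and dominated convergence now give $\sup_t\|\varrho_\eps(t)-\varrho(t)\|_{L^2}\to0$. By \eqref{energy},
\[
\int_0^\infty\|f_\eps-\varrho_\eps\M\|_{\mathcal H}^2\dd t\leq\frac{\eps^2}{2\mu}\|f_0\|_{\mathcal H}^2 ,
\]
which proves the convergence of $f_\eps$.

Finally, \eqref{energy} shows that $J$ is bounded in $L^2((0,T)\times\R^3_\xi)$, and that $a$ and $b$ are bounded in $L^2_{\mathrm{loc}}$. By \eqref{fick}, $J\to-i\,\mathsf D\,\xi\,\widehat\varrho$ in the sense of distributions, hence weakly in $L^2$.
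\end{proof}

\begin{nb}
If also $\nabla_xf_0\in\mathcal H$, the same estimates show that $f_\eps-\varrho\M$ is $O(\eps)$ in $L^2(0,T;\mathcal H)$. On the torus, the proof applies with Fourier series, $r$ being constant for the mode $\xi=0$.
\end{nb}

\end{document}
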